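\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Large central values of Dedekind zeta functions]{Large central values of Dedekind zeta functions of quadratic, cubic and quartic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\in\{2,3,4\}$, and let $K$ run over number fields of degree $n$ with Galois group $S_n$ and discriminant $D_K$. We assume the Riemann hypothesis for Hecke $L$-functions of finite order, a proof of which has recently been announced, and show that
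\[
\max_{|D_K|\le X}\big(-\zeta_K(1/2)\big)\ge \exp\left((c_n+o(1))\sqrt{\frac{\ln X\,\ln\ln\ln X}{\ln\ln X}}\right),
\]
where $c_2=\sqrt{6/5}$ and $c_3=c_4=1/\sqrt5$. This establishes the Bondarenko--Seip bound for non-Galois cubic fields and for $S_4$-quartic fields. For quadratic fields it improves the previous constant $1$.
\end{abstract}

\maketitle

\section{Introduction}

It is a basic question how large the central values in a family of $L$-functions can be. Farmer, Gonek and Hughes \cite{FGH} predict that the logarithm of the largest value, among members of conductor at most $X$, has order $\sqrt{\ln X\ln\ln X}$. The strongest known lower bounds are on the scale
\[
\VV(X):=\sqrt{\frac{\ln X\,\ln_3X}{\ln_2X}},
\]
where $\ln_j$ is the natural logarithm iterated $j$ times.

This article concerns Dedekind zeta functions. By an $S_n$-field we mean a number field $K$ of degree $n$ whose normal closure has Galois group $S_n$. For $n\le5$, the quotients $\zeta_K(s)/\zeta(s)$ form a family of symplectic type (see \cite{SST1}).

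\subsection{Abelian families}
Soundararajan \cite{Sound} used his resonance method to show that, over fundamental discriminants,
\[
\max_{|D|\le X}L(1/2,\chi_D)\ge\exp\left(\Big(\frac1{\sqrt5}+o(1)\Big)\sqrt{\frac{\ln X}{\ln_2X}}\right).
\]
The additional factor $\sqrt{\ln_3X}$ was found for the Riemann zeta function by Bondarenko and Seip \cite{BS1}, who built on the long resonators of Aistleitner \cite{Ais}. Their constant was improved by de la Bret\`eche and Tenenbaum \cite{BT}, who proved
\[
\max_{0\le t\le T}|\zeta(1/2+it)|\ge\exp\big((\sqrt2+o(1))\VV(T)\big).
\]

Darbar and Maiti applied long resonators to quadratic characters, first over function fields \cite{DM1} and then over $\Q$ \cite{DM2}. Under the Generalized Riemann Hypothesis (GRH) they obtained
\begin{equation}\label{quad}
\max_{|D|\le X}L(1/2,\chi_D)\ge\exp\big((c+o(1))\VV(X)\big)
\end{equation}
with $c=1/2$. The best value we know of is $c=1$, due to Dong, Wang, Zhang and Zhao \cite{DWZZ}. Conductors of the form $8p$ are treated by Gao \cite{Gao}, and quadratic Hecke characters by Dong and Liu \cite{DLiu}. Since $\zeta(1/2)<0$, the bound \eqref{quad} gives large negative values of $\zeta_K(1/2)$ for quadratic fields $K$.

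\subsection{Non-abelian families}
Much less is known for $n\ge3$. Shankar, S\"odergren and Templier \cite{SST2} proved that $\zeta_K(1/2)<0$ for infinitely many $S_3$-fields. We are not aware of any result on the scale $\VV(X)$ for $S_3$-fields or $S_4$-fields, even under GRH.

From now on, GRH refers to the Hecke $L$-functions of finite order over $\Q$, $\Q(\sqrt{-3})$ and $\Q(\sqrt[3]2)$. Put
\[
\beta_2=1,\qquad \beta_3=\beta_4=\frac12,\qquad c_n=2\sqrt{\frac{\beta_n}2-\frac15}.
\]
Thus $c_2=\sqrt{6/5}$ and $c_3=c_4=1/\sqrt5$.

\begin{theorem}\label{main}
Assume GRH, and let $n\in\{2,3,4\}$. Fix $\epsilon>0$ and a real number $c$ with $0<|c|<c_n$. As $X\to\infty$, there are at least $X^{\beta_n-c^2/4-\epsilon}$ non-isomorphic $S_n$-fields $K$ with $|D_K|\le X$ and
\[
\zeta_K(1/2)=-\exp\big((c+o(1))\VV(X)\big).
\]
In particular, the maximum over $S_n$-fields satisfies
\[
\max_{|D_K|\le X}\big(-\zeta_K(1/2)\big)\ge\exp\big((c_n+o(1))\VV(X)\big).
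\]
\end{theorem}

For $n=2$ this gives \eqref{quad} with $c=\sqrt{6/5}=1.095\ldots$, using only the fields $\Q(\sqrt\ell)$ with $\ell$ prime. For $n=3$ the fields are $\Q(\sqrt[3]\ell)$. Taking $c<0$ gives central values that are very small but not zero.

\begin{remark}
Proofs of GRH have recently been announced. See \cite{RH} for Dirichlet $L$-functions and \cite[Corollary 21.9]{ERH} for Hecke characters of finite order. Granting the latter, Theorem \ref{main} is unconditional. We have not verified these preprints, and therefore keep GRH as a hypothesis.
\end{remark}

\begin{remark}
The theorem does not reach the order predicted in \cite{FGH}. The proof uses an abelian normal subgroup of $S_n$, so it says nothing about $n\ge5$.
\end{remark}

\subsection{Essence of the paper}
A long resonator has about $N=X^\theta$ terms, but it involves moduli larger than any power of $X$. The error terms in the known counts of cubic and quartic fields with splitting conditions grow like a power of the modulus, so they cannot be used. We pass instead to a subfamily of about $X^{\beta_n}$ fields indexed by primes, in which the splitting of small primes is governed by characters. As in \cite{DM1}, the Riemann hypothesis then bounds the character sums with only a logarithmic dependence on the modulus.

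The usual next step is to resonate the first moment. The approximate functional equation has length $X^{1/2}$, and square-root cancellation leaves a relative error $NX^{1/4-\beta_n/2}$. For $n=2$ this allows $\theta<1/4$, which gives the constant $2\sqrt{1/4}=1$. For $n=3,4$ it allows no $\theta>0$.

We therefore compute no moment of the $L$-function. We resonate the sum over primes that approximates its logarithm, as Bondarenko and Seip \cite{BS2} did for the argument of $\zeta$. Dong and Li \cite{DLi} have used such sums to find small central values. In that direction zeros near $1/2$ do no harm, whereas for large values they must be excluded.

To exclude them we compute the one-level density of zeros, weighted by the resonator. The use of the one-level density for non-vanishing goes back, for quadratic characters, to \"Ozl\"uk and Snyder \cite{OS}. Radziwi\l\l\ and Soundararajan \cite{RS} combined a weighted density with a formula for $\ln L(1/2)$ to study typical values, and we follow their approach in the range of extreme values. Zeros near $1/2$ come in pairs, so a weighted density below $2$ suffices. For a symplectic family this needs only primes slightly beyond $X^{2/5}$. The error becomes about $NX^{1/5-\beta_n/2}$, which leaves room for a long resonator in all three degrees.

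\section{Preliminaries and Lemmas}

We assume GRH throughout. Fix $n$, write $\beta=\beta_n$, and fix parameters with
\begin{equation}\label{param}
\frac25<\kappa<\frac12,\qquad 0<\theta<\frac{\beta-\kappa}2,\qquad 0<\delta<\frac12 .
\end{equation}
Implied constants may depend on all fixed parameters. The symbol $o(1)$ refers to $X\to\infty$ and is uniform in the field.

\subsection{Basic facts on Dedekind zeta functions}
Put $L(s,K)=\zeta_K(s)/\zeta(s)$. For each field used below, this is the Hecke $L$-function of a non-trivial character of finite order over one of $\Q$, $\Q(\sqrt{-3})$, $\Q(\sqrt[3]2)$. In particular it is entire. We write
\[
-\frac{L'}{L}(s,K)=\sum_{m\ge1}\frac{\Lambda(m)a_K(m)}{m^s},\qquad |a_K(m)|\le3,
\]
where the $a_K(m)$ are real. If $K$ has signature $(r_1,r_2)$ and $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$, then
\begin{equation}\label{fe}
|D_K|^{s/2}\,\Gamma_{\mathbb R}(s)^{r_1+r_2-1}\,\Gamma_{\mathbb R}(s+1)^{r_2}\,L(s,K)
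\end{equation}
is invariant under $s\mapsto1-s$. We denote the non-trivial zeros by $1/2+i\gamma$ and count them with multiplicity. The ordinates $\gamma$ are symmetric about $0$, and $\gamma=0$ has even multiplicity. The trivial zeros lie at non-positive integers and have multiplicity at most $3$.

\subsection{Three families of fields and their $L$-functions}
Let $Y=X^\beta/200$, and let $\ell$ denote a prime in $(Y,2Y]$. We call a prime $p$ \emph{good} if $5\le p\le X^\kappa$. For large $X$, every good prime is less than $Y$.

In each degree we define a base ring $\OO$, an index set $\FF\subset\OO$, and an $S_n$-field $K=K_\varpi$ for every $\varpi\in\FF$. For each good $p$ we also define a set $\Xi_p$ of $v_p\le3$ distinct non-trivial characters of $(\OO/p\OO)^\times$, closed under complex conjugation. With $\lambda_p=\sum_{\xi\in\Xi_p}\xi$, these data will satisfy
\begin{equation}\label{local}
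a_K(p)=\lambda_p(\varpi),\qquad a_K(p^2)=w_p+t_p\lambda_p(\varpi),
\end{equation}
where $w_p,t_p\in[0,3]$ depend only on $p$ and $n$.

\subsubsection*{Degree $2$}
Take $\OO=\mathbb Z$, let $\FF$ be the set of primes $\varpi=\ell$, and put $K=\Q(\sqrt\ell)$. Then $|D_K|\le4\ell$. The set $\Xi_p$ consists of the Legendre symbol, and $v_p=w_p=1$, $t_p=0$.

\subsubsection*{Degree $3$}
Keep the same $\OO$ and $\FF$, and put $K=\Q(\sqrt[3]\ell)$. Then $|D_K|\le27\ell^2$, and $L(s,K)$ belongs to a cubic character of $\Q(\sqrt{-3})$. The number $a_K(p^j)+1$ counts the cube roots of $\ell$ in $\mathbb F_{p^j}$. Hence \eqref{local} holds with $\Xi_p$ the set of characters of order $3$, and
\[
v_p=1+\Big(\frac{-3}p\Big),\qquad w_p=1-\Big(\frac{-3}p\Big),\qquad t_p=1 .
\]

\subsubsection*{Degree $4$}
We use the classical construction of quartic fields with a given cubic resolvent (see \cite{Bai}). Let $F=\Q(\sqrt[3]2)$, with ring of integers $\OO$ and norm $\mathrm N$. It has discriminant $-108$ and class number one. Its units are $\pm e_0^{\,j}$, where $e_0=\sqrt[3]2-1$ has norm $1$. For each prime ideal whose norm is a prime $\ell\in(Y,2Y]$, choose a generator of norm $\ell$. Put this generator and its multiple by $e_0$ into $\FF$.

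For $\varpi\in\FF$ let $\alpha=\varpi\,\mathrm N(\varpi)=\varpi\ell$. Then $F(\sqrt\alpha)=F(\sqrt{\ell/\varpi})$, and $\ell/\varpi$ generates a square-free ideal of norm $\ell^2$. So the character $\chi_\alpha$ of this extension is ramified above $\ell$, and its conductor divides $4\ell/\varpi$.

Since $\mathrm N(\alpha)=\ell^4$, we can choose square roots of the three conjugates of $\alpha$ with product $\ell^2$. Let $M$ be the field they generate. The group $\mathrm{Gal}(M/\Q)$ acts on these roots by signed permutations with an even number of minus signs. Such signed permutations form the symmetry group $S_4$ of a regular tetrahedron.

The Galois group maps onto $S_3$, because $F$ is not normal. The kernel is non-trivial, because $M$ is ramified at $\ell$ and the normal closure of $F$ is not. As $S_3$ permutes the three non-trivial sign changes transitively, we get $\mathrm{Gal}(M/\Q)=S_4$.

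Let $K$ be the fixed field of the stabilizer of a vertex. The signed permutation representation is induced from $\chi_\alpha$. It is also the permutation representation on the four vertices with the trivial representation removed. Therefore
\[
L(s,K)=L(s,\chi_\alpha),\qquad |D_K|\le108\cdot64\,\ell^2 .
\]

For each prime ideal $\fp$ of norm $p$, let $\xi_\fp(z)$ be the quadratic residue symbol of $z\,\mathrm N(z)$ modulo $\fp$. Equivalently, $\xi_\fp(z)$ is the Legendre symbol of the norm to $\mathbb F_p$ of the image of $z$ in $\OO/p\fp^{-1}$. These characters are distinct and non-trivial, and they form $\Xi_p$. The first identity in \eqref{local} is then clear.

If $v_p\in\{0,3\}$, then $a_K(p^2)=v_p$. If $v_p=1$, write $p\OO=\fp\mathfrak q$. Since $\ell$ is a square in $\OO/\mathfrak q=\mathbb F_{p^2}$, we have $\chi_\alpha(\mathfrak q)=\xi_\fp(\varpi)$, and so $a_K(p^2)=1+2\lambda_p(\varpi)$. Thus \eqref{local} holds with $w_p=v_p$.

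\medskip
In all three degrees we have $|D_K|\le X$ and $|\FF|\asymp Y/\ln Y$. The only prime greater than $3$ that ramifies in $K$ is $\ell$, so each field arises from at most six elements of $\FF$. The definitions of $v_p$ and $w_p$ make sense for all $p\ge5$, and the prime ideal theorem gives
\begin{equation}\label{pnt}
\sum_{5\le p\le y}v_p\ln p\sim y,\qquad \sum_{5\le p\le y}w_p\ln p\sim y .
\end{equation}

Let $G_p$ be the quotient of $(\OO/p\OO)^\times$ by the common kernel of the characters in $\Xi_p$, and let $G$ be the product of the $G_p$ over good primes. We evaluate functions on $G$ at $\varpi\in\FF$ by reduction. Write $\E$ for the uniform average over $G$. Under $\E$ the real functions $\lambda_p$ are independent, with
\[
\E\lambda_p=0,\qquad \E\lambda_p^2=v_p,\qquad |\lambda_p|\le3 .
\]
For a function $h$ on $G$, let $\|h\|_A$ be the sum of the absolute values of its coefficients in the basis of characters. Then $|h|\le\|h\|_A$ and $\|h_1h_2\|_A\le\|h_1\|_A\|h_2\|_A$.

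\subsection{The resonator}
Our weights are essentially those of \cite{BS1}. We truncate according to the size of the coefficients.

\subsubsection*{Construction of $R$}
Put $N=X^\theta$ and $u_p=\ln(p/\ln N)$. Let $\PP$ be the set of primes with
\[
(\ln_2N)^{\delta}<u_p\le(\ln_2N)^{1-\delta}.
\]
For large $X$ these primes are good and at most $(\ln N)^2$. Fix a sign $\omega\in\{\pm1\}$, and for $p\in\PP$ define
\[
r_p=\omega\sqrt{\frac{\ln N\ln_2N}{\ln_3N}}\;\frac1{u_p\sqrt p}.
\]
Uniformly for $p\in\PP$ we have
\begin{equation}\label{rsize}
\ln(r_p^{-2})=u_p+O(\ln_3N)=(1+o(1))u_p .
\end{equation}
In particular $r_p=o(1)$.

For square-free $m$ composed of primes in $\PP$, let $r(m)$, $v(m)$ and $\lambda_m$ be the products of $r_p$, $v_p$ and $\lambda_p$ over $p\mid m$. The functions $\lambda_m$ are orthogonal, and $\E\lambda_m^2=\|\lambda_m\|_A=v(m)$. Set
\[
R_\infty=\prod_{p\in\PP}(1+r_p\lambda_p)=\sum_mr(m)\lambda_m,\qquad
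R=\sum_{r(m)^2\ge1/N}r(m)\lambda_m,
\]
and
\[
B=\E R_\infty^2=\prod_{p\in\PP}(1+v_pr_p^2)\ge1 .
\]

\begin{lemma}\label{sums}
We have
\[
\sum_{p\in\PP}v_pr_p^2u_p=(1-2\delta+o(1))\ln N,\qquad
\sum_{p\in\PP}\frac{v_pr_p}{\sqrt p}=\omega(1-2\delta+o(1))\VV(N).
\]
\end{lemma}

\begin{proof}
On $\PP$ we have $\ln p\sim\ln_2N$. By \eqref{pnt}, the sum of $v_p/p$ over $j<u_p\le j+1$ is $(1+o(1))/\ln_2N$, uniformly for $0\le j\le(\ln_2N)^{1-\delta}$. Summing over $j$ gives
\[
\sum_{p\in\PP}\frac{v_p}{p\,u_p}=(1-2\delta+o(1))\frac{\ln_3N}{\ln_2N}.
\]
Both assertions now follow from the definition of $r_p$.
\end{proof}

\begin{lemma}\label{trunc}
For large $X$ we have $B=N^{o(1)}$, $\|R\|_A\le N^{1/2}B$, and
\[
\E(R_\infty-R)^2\le B\exp\Big(-\frac{\delta\ln N}{\ln_2N}\Big).
\]
\end{lemma}

\begin{proof}
Since $u_p>(\ln_2N)^\delta$, Lemma \ref{sums} gives $\ln B\le\sum v_pr_p^2=o(\ln N)$. Every term of $R$ satisfies $|r(m)|\le N^{1/2}r(m)^2$, so
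\[
\|R\|_A\le N^{1/2}\sum_mr(m)^2v(m)=N^{1/2}B .
\]

For the last bound we use Rankin's trick with exponent $a=1/\ln_2N$. By orthogonality,
\begin{align*}
\E(R_\infty-R)^2&=\sum_{r(m)^2<1/N}r(m)^2v(m)\le N^{-a}\prod_{p\in\PP}\big(1+v_p|r_p|^{2-2a}\big)\\
&\le BN^{-a}\exp\Big(\sum_{p\in\PP}v_pr_p^2\big(|r_p|^{-2a}-1\big)\Big).
\end{align*}
As $au_p=o(1)$, \eqref{rsize} gives $|r_p|^{-2a}-1=(1+o(1))au_p$. By Lemma \ref{sums}, the last expression is $B\exp(-(2\delta+o(1))a\ln N)$.
\end{proof}

\subsection{Averages over the family}
The next lemma compares $\FF$ with the uniform measure on $G$.

\begin{lemma}\label{orth}
Let $\Psi$ be a non-trivial character of $G$, and let $m$ be the product of the primes at which it is non-trivial. Then
\[
\frac1{|\FF|}\sum_{\varpi\in\FF}\Psi(\varpi)\ll X^{-\beta/2}\ln^3(mX).
\]
\end{lemma}

\begin{proof}
Under GRH, a non-trivial ray class character modulo $m$ of a fixed number field has sum $O(y^{1/2}\ln^2(my))$ over the prime ideals of norm at most $y$. This follows from \cite[Theorem 5.15]{IK} by partial summation. Prime ideals of degree greater than one contribute $O(y^{1/2})$.

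For $n=2,3$, the character $\Psi$ is a non-principal Dirichlet character modulo $m$, and the lemma follows.

For $n=4$, it is a non-trivial quadratic character of $(\OO/m\OO)^\times$. We have $\Psi(-1)=1$, because $z\,\mathrm N(z)$ is unchanged by $z\mapsto-z$. The two elements of $\FF$ generating a given ideal contribute $(1+\Psi(e_0))\Psi(\varpi)$. If $\Psi(e_0)=-1$, the sum vanishes. Otherwise $\Psi$ is trivial on all units. As the class number is one, it then defines a non-trivial ray class character modulo $m$, and the bound above applies.
\end{proof}

We consider linear forms
\begin{equation}\label{linear}
H=\sum_{p\text{ good}}b_p\lambda_p,\qquad b_p\in\mathbb R,\quad b_p\ll p^{-1/2}.
\end{equation}
Put $\mu(H)=B^{-1}\E(R_\infty^2H)$. The density $R_\infty^2/B$ defines a product probability measure on $G$. Under it, $\lambda_p$ has mean zero for $p\notin\PP$. For $p\in\PP$ its mean is
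\[
\frac{2v_pr_p+r_p^2\,\E\lambda_p^3}{1+v_pr_p^2}=(2+o(1))v_pr_p,
\]
since $|\E\lambda_p^3|\le3v_p$. Hence
\begin{equation}\label{mu}
\mu(H)=\sum_{p\in\PP}(2+o(1))\,b_pv_pr_p .
\end{equation}
For a function $h$ on $\FF$, write
\[
\langle h\rangle=\frac1{B|\FF|}\sum_{\varpi\in\FF}R(\varpi)^2h(\varpi).
\]

\begin{lemma}\label{moments}
Let $H$ be as in \eqref{linear}. Then
\[
\langle1\rangle=1+o(1),\qquad \langle H\rangle=\mu(H)+o(1).
\]
If moreover $b_p=0$ for $p>X^{\kappa/2}$, then $\big\langle(H-\mu(H))^2\big\rangle\ll\ln_2X$.
\end{lemma}

\begin{proof}
Let $H_0$ be the part of $H$ coming from $\PP$. Then $H_0$ and $\mu(H)$ are $O(\ln X)$. Let $h$ be one of $1$, $H$, $(H-\mu(H))^2$, with the stated restriction on $b_p$ in the last case. In each case $\|h\|_A\ll X^{\kappa/2}$.

Every character occurring in $R^2h$ is non-trivial at no more than two primes outside $\PP$. Its modulus $m$ therefore satisfies $\ln m\ll(\ln X)^2$. By Lemmas \ref{trunc} and \ref{orth},
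\[
\frac1{|\FF|}\sum_{\varpi\in\FF}R(\varpi)^2h(\varpi)=\E(R^2h)+O\big(X^{\theta+\kappa/2-\beta/2+o(1)}\big).
\]
The error is $o(1)$ by \eqref{param}.

Next we replace $R$ by $R_\infty$. Let $h_0$ be the average of $h$ over the coordinates outside $\PP$. In the three cases it equals
\[
1,\qquad H_0,\qquad (H_0-\mu(H))^2+\sum_{p\notin\PP}v_pb_p^2 .
\]
Thus $h_0\ll(\ln X)^2$. Both $R$ and $R_\infty$ depend only on the coordinates in $\PP$, and $\E R^2\le B$. By the Cauchy--Schwarz inequality and Lemma \ref{trunc},
\[
\E\big((R^2-R_\infty^2)h\big)=\E\big((R^2-R_\infty^2)h_0\big)\ll B(\ln X)^2\exp\Big(-\frac{\delta\ln N}{2\ln_2N}\Big)=o(B).
\]

Hence $\langle h\rangle=B^{-1}\E(R_\infty^2h)+o(1)$, which gives the first two assertions. In the third case the main term is the variance of $H$ under a product measure. It is at most $9\sum b_p^2\ll\ln_2X$.
\end{proof}

\subsection{Zeros near the central point}
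Since $\kappa>2/5$, we can fix $\eta>0$ with $(1+2\eta)/\kappa<5/2$. Put
\[
\psi(t)=\Big(\frac{\sin\pi\kappa t}{\pi\kappa t}\Big)^2,\qquad
\phi(t)=\psi(t)+\eta\,\psi\Big(t+\frac1{2\kappa}\Big)+\eta\,\psi\Big(t-\frac1{2\kappa}\Big).
\]
The function $\phi$ is even and $\phi(0)\ge1$. The shifted terms have numerator $\cos^2\pi\kappa t$, so
\begin{equation}\label{phisize}
\phi(t)\asymp(1+t^2)^{-1}\qquad(t\in\mathbb R).
\end{equation}
Its Fourier transform is
\[
\widehat\phi(u)=\int_{\mathbb R}\phi(t)e^{-2\pi itu}\,dt=\frac1\kappa\max\Big(0,1-\frac{|u|}\kappa\Big)\Big(1+2\eta\cos\frac{\pi u}\kappa\Big).
\]
By the choice of $\eta$,
\begin{equation}\label{tau}
\tau:=\widehat\phi(0)-\frac{\phi(0)}2<\frac52-\frac12=2 .
\end{equation}
For $\varpi\in\FF$, define the following sum over the zeros of $L(s,K_\varpi)$:
\[
Z(\varpi)=\sum_\gamma\phi\Big(\frac{\gamma\ln X}{2\pi}\Big)\ge0 .
\]

\begin{lemma}[Explicit formula]\label{explicit}
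There is a linear form $H_1$ as in \eqref{linear}, with coefficients $b_p\ll\ln p/(\sqrt p\ln X)$, such that for all $\varpi\in\FF$,
\[
Z(\varpi)\le\tau-H_1(\varpi)+o(1).
\]
\end{lemma}

\begin{proof}
The explicit formula \cite[Theorem 5.12]{IK} gives
\[
Z(\varpi)=\widehat\phi(0)\frac{\ln|D_K|}{\ln X}-\frac2{\ln X}\sum_m\frac{\Lambda(m)a_K(m)}{\sqrt m}\,\widehat\phi\Big(\frac{\ln m}{\ln X}\Big)+O\Big(\frac1{\ln X}\Big),
\]
where the error comes from the gamma factors. To apply it to our $\phi$, smooth $\widehat\phi$ by convolution and pass to the limit, using \eqref{phisize} and dominated convergence.

The first term is at most $\widehat\phi(0)$. Powers of $2$ and $3$, and the terms $m=p^j$ with $j\ge3$, contribute $O(1/\ln X)$. All remaining terms involve good primes, so we may insert \eqref{local}. By \eqref{pnt} and partial summation,
\[
\frac2{\ln X}\sum_{p\ge5}\frac{w_p\ln p}p\,\widehat\phi\Big(\frac{2\ln p}{\ln X}\Big)=\int_0^\infty\widehat\phi(u)\,du+o(1)=\frac{\phi(0)}2+o(1).
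\]
What is left is $-H_1(\varpi)$, where $H_1$ has coefficients
\[
b_p=\frac{2\ln p}{\ln X}\left(\frac1{\sqrt p}\,\widehat\phi\Big(\frac{\ln p}{\ln X}\Big)+\frac{t_p}p\,\widehat\phi\Big(\frac{2\ln p}{\ln X}\Big)\right).\qedhere
\]
\end{proof}

Now put $x=X^{\kappa/2}$ and
\[
H_2=\sum_{5\le p\le x}\frac{\lambda_p}{\sqrt p}\Big(1-\frac{\ln p}{\ln x}\Big).
\]
The last lemma is a variant of the formula for $\ln L(1/2)$ in \cite{RS}.

\begin{lemma}\label{logL}
Fix $0<\tau'<2$. If $\varpi\in\FF$ and $Z(\varpi)\le\tau'$, then $L(1/2,K_\varpi)>0$ and
\[
\ln L(1/2,K_\varpi)=H_2(\varpi)+O(\ln_2X).
\]
\end{lemma}

\begin{proof}
Write $K=K_\varpi$. The ordinates split into pairs $\gamma,-\gamma$, and this includes any ordinates equal to $0$. Since $\phi\ge0$, every ordinate satisfies
\[
\phi\Big(\frac{\gamma\ln X}{2\pi}\Big)\le\frac{\tau'}2<1\le\phi(0).
\]
By continuity of $\phi$, this forces $|\gamma|\ln X\gg1$. In particular $L(1/2,K)\ne0$, and so $L(\sigma,K)>0$ for all $\sigma\ge1/2$. From \eqref{phisize} we also get
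\begin{equation}\label{zerosum}
\sum_\gamma\frac1{(\gamma\ln x)^2}\ll Z(\varpi)\ll1 .
\end{equation}

Let $\sigma\ge1/2$. Integrate $-\frac{L'}L(\sigma+w,K)x^ww^{-2}$ along $\Re w=1$ and move the contour to the left. This gives
\[
-\frac{L'}L(\sigma,K)=\sum_{m\le x}\frac{\Lambda(m)a_K(m)}{m^\sigma}\frac{\ln(x/m)}{\ln x}+\frac1{\ln x}\Big(\frac{L'}L\Big)'(\sigma,K)+\frac1{\ln x}\sum_\rho\frac{x^{\rho-\sigma}}{(\rho-\sigma)^2},
\]
where $\rho$ runs over all zeros, including the trivial ones. Integrating over $\sigma\ge1/2$, we obtain
\begin{align*}
\ln L(1/2,K)={}&\sum_{2\le m\le x}\frac{\Lambda(m)a_K(m)}{\sqrt m\,\ln m}\frac{\ln(x/m)}{\ln x}-\frac1{\ln x}\frac{L'}L(1/2,K)\\
&+\frac1{\ln x}\sum_\rho\int_{1/2}^\infty\frac{x^{\rho-\sigma}}{(\rho-\sigma)^2}\,d\sigma .
\end{align*}

The first sum is $H_2(\varpi)+O(\ln_2X)$ by \eqref{local}. The derivative of \eqref{fe} vanishes at $1/2$, so $\frac{L'}L(1/2,K)=-\frac12\ln|D_K|+O(1)$, and the second term is $O(1)$. In the last term the trivial zeros contribute $O(1)$. A non-trivial zero contributes at most $(\gamma\ln x)^{-2}$ in absolute value, so \eqref{zerosum} completes the proof.
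\end{proof}

\section{Proof of the Theorem}

Since $c^2/4<c_n^2/4=\beta/2-1/5$, we can choose $\theta$ with
\[
\frac{c^2}4<\theta<\min\Big(\frac{c^2}4+\epsilon,\ \frac\beta2-\frac15\Big).
\]
Choose $\kappa\in(2/5,1/2)$ so close to $2/5$ that $\theta<(\beta-\kappa)/2$. Let $\omega$ be the sign of $c$, and define $\delta\in(0,1/2)$ by
\[
2(1-2\delta)\sqrt\theta=|c| .
\]
Then \eqref{param} holds.

First we evaluate the two means. We have $\ln p\ll\ln_2X$ on $\PP$, and $\VV(N)\sim\sqrt\theta\,\VV(X)$. By \eqref{mu} and Lemma \ref{sums},
\begin{equation}\label{means}
\mu(H_1)\ll\frac{\ln_2X}{\ln X}\,\VV(X)=o(1),\qquad \mu(H_2)=(c+o(1))\VV(X).
\end{equation}

Now consider
\[
\mathcal S_1=\langle1\rangle,\qquad \mathcal S_2=\langle Z\rangle,\qquad \mathcal S_3=\big\langle(H_2-\mu(H_2))^2\big\rangle .
\]
Lemmas \ref{moments} and \ref{explicit}, together with \eqref{means}, give
\[
\mathcal S_1=1+o(1),\qquad \mathcal S_2\le\tau+o(1),\qquad \mathcal S_3\ll\ln_2X .
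\]
By \eqref{tau} we may fix $\tau'$ with $\max(\tau,0)<\tau'<2$. Let $\mathcal G$ be the set of $\varpi\in\FF$ such that
\[
Z(\varpi)\le\tau'\qquad\text{and}\qquad|H_2(\varpi)-\mu(H_2)|\le\ln_2X .
\]
Since $Z\ge0$, Markov's inequality shows that
\[
\langle\mathbf 1_{\mathcal G}\rangle\ge\mathcal S_1-\frac{\mathcal S_2}{\tau'}-\frac{\mathcal S_3}{(\ln_2X)^2}\ge1-\frac\tau{\tau'}+o(1)\gg1 .
\]
By Lemma \ref{trunc} we have $R^2\le NB^2$ everywhere. Therefore
\[
|\mathcal G|\gg\frac{|\FF|}{NB}=X^{\beta-\theta+o(1)}.
\]
Each field arises from at most six elements of $\FF$, and $\theta<c^2/4+\epsilon$. So for large $X$ the set $\mathcal G$ gives at least $X^{\beta-c^2/4-\epsilon}$ non-isomorphic $S_n$-fields with $|D_K|\le X$.

For each of these fields, Lemma \ref{logL} and \eqref{means} give $L(1/2,K)>0$ and
\[
\ln L(1/2,K)=\mu(H_2)+O(\ln_2X)=(c+o(1))\VV(X).
\]
Multiplying by $\zeta(1/2)<0$ proves the first assertion of Theorem \ref{main}. The second follows on letting $c$ increase to $c_n$. \qed

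\begin{thebibliography}{99}

\bibitem{Ais} C. Aistleitner, \emph{Lower bounds for the maximum of the Riemann zeta function along vertical lines}, Math. Ann. 365 (2016).

\bibitem{Bai} A. M. Baily, \emph{On the density of discriminants of quartic fields}, J. Reine Angew. Math. 315 (1980).

\bibitem{BS1} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. 166 (2017).

\bibitem{BS2} A. Bondarenko and K. Seip, \emph{Extreme values of the Riemann zeta function and its argument}, Math. Ann. 372 (2018).

\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. Lond. Math. Soc. 119 (2019).

\bibitem{DM1} P. Darbar and G. Maiti, \emph{Large values of quadratic Dirichlet $L$-functions over monic irreducible polynomial in $\mathbb F_q[t]$}, Proc. Amer. Math. Soc. 152 (2024).

\bibitem{DM2} P. Darbar and G. Maiti, \emph{Large values of quadratic Dirichlet $L$-functions}, Math. Ann. (2025).

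\bibitem{DLi} Z. Dong and H. Li, \emph{Small central $L$-values of prime quadratic twists of elliptic curves under the Generalized Riemann Hypothesis}, arXiv:2611.38650.

\bibitem{DLiu} Z. Dong and L. Liu, \emph{Extreme values of quadratic Hecke $L$-functions}, arXiv:2609.16807.

\bibitem{DWZZ} Z. Dong, W. Wang, H. Zhang and S. Zhao, \emph{Extreme values of quadratic Dirichlet $L$-functions}, arXiv:2607.20408.

\bibitem{FGH} D. W. Farmer, S. M. Gonek and C. P. Hughes, \emph{The maximum size of $L$-functions}, J. Reine Angew. Math. 609 (2007).

\bibitem{Gao} P. Gao, \emph{Large values of quadratic Dirichlet $L$-functions of prime-related moduli}, arXiv:2606.15635.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{OS} A. E. \"Ozl\"uk and C. Snyder, \emph{On the distribution of the nontrivial zeros of quadratic $L$-functions close to the real axis}, Acta Arith. 91 (1999).

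\bibitem{RS} M. Radziwi\l\l\ and K. Soundararajan, \emph{Conditional lower bounds on the distribution of central values in families of $L$-functions}, Acta Arith. 214 (2024).

\bibitem{SST1} A. Shankar, A. S\"odergren and N. Templier, \emph{Sato--Tate equidistribution of certain families of Artin $L$-functions}, Forum Math. Sigma 7 (2019).

\bibitem{SST2} A. Shankar, A. S\"odergren and N. Templier, \emph{Central values of zeta functions of non-Galois cubic fields}, arXiv:2107.10900.

\bibitem{Sound} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008).

\bibitem{RH} \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, preprint, arXiv:2612.09198.

\bibitem{ERH} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, preprint, arXiv:2612.21460.

\end{thebibliography}

\end{document}
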